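\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\BBT}{\mathbb{T}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ke}{\operatorname{\mathsf{Ker}}}
\newcommand{\brks}[1]{\langle #1\rangle}
\newcommand{\letTerm}[2]{\mathsf{do}\;#1;\,#2}
\title{Coalgebraic Weak Transitions from Naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Weak bisimulation of labelled transition systems reduces to strong
bisimulation once transitions are replaced by weak transitions. Goncharov and
Pattinson extended this reduction to coalgebras over order-enriched monads,
assuming that the operation which accumulates behaviour is algebraic. Here we
give a simpler proof that does not need this assumption. It consists of one
induction, in which the operation enters through a single naturality square.
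Naturality, in turn, cannot be omitted: for the join on a non-idempotent
semiring, we exhibit a three-state system whose weak bisimulations, for a
suitable observation pattern, are not the strong bisimulations of any
coalgebra.
\end{abstract}

\section{Introduction}

Process algebra compares systems by strong bisimulation if every step is
visible, and by weak bisimulation if some steps are silent. Milner's weak
transition construction turns the second comparison into an instance of the
first~\cite{Milner89}. As strong bisimulation has a uniform coalgebraic
definition~\cite{Rutten00}, one would like to know for which types of systems
such a construction exists.

Goncharov and Pattinson~\cite{GP14} answer this for systems
$f\colon X\to T(X\times A)$, where $T$ is an order-enriched monad with a binary
operation $\oplus$. Given a map $h\colon X\to Y$, a recursive equation defines
the cumulative behaviour $f^B_h$ of the system, with target states observed
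through~$h$. Weak bisimulation is defined by taking $h$ to be a quotient
map~$\pi$, and weak transitions by taking $h=\id$. Their main
theorem~\cite[Theorem~16]{GP14}\footnote{Numbers refer to the arXiv version
of~\cite{GP14}.} states that, if $\oplus$ is \emph{algebraic}, then the weak
bisimulations on $(X,f)$ are the strong bisimulations on $(X,f^B_\id)$. It is
derived from a lemma on algebraic operations, proved via generic effects, and a
commutation lemma for arbitrary maps, proved via the uniformity principle for
least fixpoints.

We present a proof that needs neither algebraic operations nor commutation with
arbitrary maps. Both notions of bisimulation can be tested on the quotient map
alone, and $T\pi$ sends the approximants of $f^B_\id$ to those of $f^B_\pi$.
The induction step is naturality of $\oplus$ at $\pi$, and the base case holds
because $\pi$ is onto. The only result that we import is Kleene's fixpoint
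theorem. The original proof is itself short and has the same calculation at its
core, so the simplification consists in removing what surrounds this
calculation. One hypothesis disappears as a result: the theorem holds for
\emph{every} continuous operation in the sense of~\cite{GP14}.

A separate example, which the proof does not depend on, shows that some form of
naturality is needed. It also shows that the companion result on
semirings~\cite[Theorem~19]{GP14} does not hold for all observation patterns.

\section{Preliminaries}

We write $\Ke\phi=\{(x,x')\mid\phi(x)=\phi(x')\}$ for the kernel of a function.
Given a functor $F\colon\Set\to\Set$, a \emph{morphism} from a coalgebra
$(X,g\colon X\to FX)$ to a coalgebra $(Z,k\colon Z\to FZ)$ is a map $\phi\colon
X\to Z$ with $F\phi\circ g=k\circ\phi$. Strong bisimulation is formalised as
\emph{kernel bisimulation}: a kernel bisimulation on $(X,g)$ is the kernel of
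some morphism with domain $(X,g)$. The following test is well known
(cf.~\cite{AczelMendler89,Staton11}). Like all other statements, it is proved
in the appendix.

\begin{lemma}\label{lem:ker}
Let $E$ be an equivalence relation on $X$ with projection $\pi\colon X\to X/E$.
Then $E$ is a kernel bisimulation on $(X,g)$ iff $E\subseteq\Ke(F\pi\circ g)$.
\end{lemma}

\noindent
A \emph{monad} $\BBT$ on sets has units $\eta\colon X\to TX$ and extensions
$k^\dagger\colon TX\to TY$ of maps $k\colon X\to TY$, where $k^\dagger\eta=k$,
$\eta^\dagger=\id$ and $(l^\dagger k)^\dagger=l^\dagger k^\dagger$. The element
$k^\dagger(p)$ is also written $\letTerm{x\gets p}{k(x)}$. Since
$Tu=(\eta u)^\dagger$, the monad laws give
\begin{equation}\label{eq:monad}
Tu(\eta(x))=\eta(u(x)),\qquad
Tu\bigl(\letTerm{x\gets p}{k(x)}\bigr)=\letTerm{x\gets p}{Tu(k(x))}.
\end{equation}
A \emph{pointed dcpo} is a poset with a least element $\bot$ and joins of
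directed sets. A map is \emph{continuous} if it preserves directed joins; it is
then monotone, but need not preserve~$\bot$. Function spaces are ordered
pointwise, as in the examples and proofs of~\cite{GP14}. By \emph{Kleene's
fixpoint theorem}~\cite{Winskel93}, a continuous self-map $\Phi$ of a pointed
dcpo has the least fixpoint $\bigsqcup_{n\in\Nat}\Phi^n(\bot)$.

\section{Weak Bisimulation, Recursively}

The definitions of this section are those of~\cite{GP14}.

\begin{definition}[Completely ordered monads]\label{def:com}
A monad $\BBT$ is \emph{completely ordered} if all $TX$ are pointed dcpos and
$k^\dagger(p)$ is continuous in both $k$ and~$p$. A (binary) \emph{continuous
operation} is a family of continuous maps $\oplus\colon TX\times TX\to TX$ that
is \emph{natural}, i.e.
\[
Tu(p\oplus q)=Tu(p)\oplus Tu(q)\qquad\text{for all }u\colon X\to Y.
\]
It is \emph{algebraic} if $k^\dagger(p\oplus q)=k^\dagger(p)\oplus
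k^\dagger(q)$ for all $k\colon X\to TY$.
\end{definition}

\noindent
In particular, every $Tu=(\eta u)^\dagger$ is continuous. We fix such a monad
$\BBT$, a continuous operation $\oplus$, a set $A$ of labels and a system
$f\colon X\to T(X\times A)$. We also fix an \emph{observation pattern}, that
is, a set $B\subseteq\Pow(A^*)$ that contains the derivative
$b/a=\{v\in A^*\mid av\in b\}$ whenever $b\in B$ and $a\in A$.

For $h\colon X\to Y$, let $s_h(x,b)\in TY$ be $\eta(h(x))$ if $b$ contains the
empty word $\epsilon$, and $\bot$ if it does not. Consider the following
equation in $w\colon X\to(TY)^B$:
\begin{equation}\label{eq:rec}\tag{$\bigstar$}
w(x)(b)=s_h(x,b)\oplus\letTerm{\brks{y,a}\gets f(x)}{w(y)(b/a)}.
\end{equation}
Its right-hand side is continuous in $w$, being composed of a reindexing of
$w$, the map $k\mapsto k^\dagger(f(x))$ and the map $s_h(x,b)\oplus(-)$. Hence
the least solution is
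\[
f^B_h=\textstyle\bigsqcup_n w^n_h,
\]
where the \emph{approximant} $w^0_h$ is constantly $\bot$, and $w^{n+1}_h$ is
the right-hand side of~\eqref{eq:rec} evaluated at $w^n_h$.

\begin{definition}[$B$-bisimulation]\label{def:bis}
An equivalence relation $E$ on $X$ with projection $\pi\colon X\to X/E$ is a
\emph{$B$-bisimulation} on $(X,f)$ if $E\subseteq\Ke f^B_\pi$.
\end{definition}

\section{From Weak to Strong Bisimulation}

The system of weak transitions $f^B_\id\colon X\to(TX)^B$ is a coalgebra for
the functor $T^B=(T-)^B$. Lemma~\ref{lem:ker} asks whether $T^B\pi\circ
f^B_\id$ is constant on $E$-classes, and Definition~\ref{def:bis} asks the same
of $f^B_\pi$. These are the same map, because their approximants agree term by
term.

\begin{lemma}\label{lem:onto}
If $\pi\colon X\to Y$ is surjective, then $f^B_\pi=T^B\pi\circ f^B_\id$.
\end{lemma}

\noindent
This yields the main theorem.

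\begin{theorem}\label{thm:red}
Let $\BBT$ be a completely ordered monad with a continuous operation $\oplus$,
algebraic or not, let $B$ be an observation pattern and let $f\colon X\to
T(X\times A)$. An equivalence relation on $X$ is a $B$-bisimulation on $(X,f)$
iff it is a kernel bisimulation on $(X,f^B_\id)$.
\end{theorem}

\noindent
The proof is the first part of the appendix. We briefly compare it with the
original.

\begin{remark}\label{rem:compare}
(i) Theorem~\ref{thm:red} contains~\cite[Theorem~16]{GP14}, which assumes in
addition that $\oplus$ is algebraic. Continuity of $\oplus$ is part of the
definition of $B$-bisimulation there. Even if algebraicity is taken as the sole
assumption, naturality is its instance $k=\eta u$, and continuity can be read
off from $p\oplus q=[p,q]^\dagger(\eta(0)\oplus\eta(1))$, where $[p,q]$ maps
$0$ to $p$ and $1$ to $q$~\cite{PlotkinPower03}.

(ii) In~\cite[Lemma~13]{GP14}, the identity $f^B_{uh}=T^Bu\circ f^B_h$ is
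derived for all $u$ and $h$. This requires $Tu(\bot)=\bot$, which is not an
axiom and is used there without proof. It is true, but the argument we know
passes through an infinite set (see the end of the appendix). For surjections
it follows from monotonicity alone.
\end{remark}

\section{Examples}

A \emph{continuous semiring} is a semiring $R$ that is a dcpo with least
element~$0$ and has continuous addition and multiplication. Infinite sums are
joins of finite partial sums. We obtain a completely ordered monad $\BBT_R$
with $T_RX=R^X$, with $\eta(x)=\delta_x$ the indicator of $x$, and with
$k^\dagger(p)(y)=\sum_x p(x)\cdot k(x)(y)$.

\smallskip\noindent\textbf{Labelled transition systems.}
For the boolean semiring, $\BBT_R$ is the powerset monad. Let $\oplus$ be
union, and let the \emph{weak pattern} consist of $\emptyset$, $\tau^*$ and the
sets $\tau^*a\tau^*$ for $a\neq\tau$, where $\tau\in A$ is silent. Then
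$f^B_\id(x)(b)$ is the set of states reachable from $x$ along a word in $b$,
and Theorem~\ref{thm:red} is Milner's construction.

\smallskip\noindent\textbf{A non-algebraic operation.}
For $R=[0,\infty]$, put $|p|=\sum_x p(x)$ and $p\oplus q=p+q+|p|\cdot q$. This
is continuous, and it is natural because $T_Ru$ is linear and preserves
$|\cdot|$. It is not algebraic: doubling is a Kleisli extension on
$T_R1=[0,\infty]$, and $2\cdot(1\oplus1)=6$ whereas $2\oplus2=8$. So
Theorem~\ref{thm:red} applies where~\cite[Theorem~16]{GP14} does not.

\smallskip\noindent\textbf{Joins on semirings.}
If $R$ has binary joins, then the pointwise join $\sqcup$ is continuous on
every $T_RX$. Equation~\eqref{eq:rec} and Definition~\ref{def:bis} therefore
make sense for $\oplus=\sqcup$, whether or not it is natural.

\begin{proposition}\label{prop:join}
Let $R$ be a continuous semiring with binary joins, and let $\oplus=\sqcup$.
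\begin{enumerate}
\item[(i)] If $1+1=1$, then $\sqcup$ is natural, so that Theorem~\ref{thm:red}
applies.
\item[(ii)] If $1+1\neq1$, there are an observation pattern $B$ and a system
$(X,f)$ with three states such that no coalgebra on $X$, for any functor, has
the $B$-bisimulations on $(X,f)$ as its kernel bisimulations.
\end{enumerate}
\end{proposition}

\noindent
Case (ii) includes $\Nat\cup\{\infty\}$ and $[0,\infty]$. By
Theorem~\ref{thm:red}, $\sqcup$ is not natural in this case, contrary
to~\cite[Lemma~9]{GP14}. Moreover, \cite[Theorem~19]{GP14} asserts that
$B$-bisimulations for $\sqcup$ are always the kernel bisimulations of a
coalgebra over a continuation monad, which (ii) rules out. The argument given
there needs the map $p\mapsto\lambda c.\,\sum_x p(x)\cdot c(x)$ to preserve
joins. But at $c=1$ it sends $\delta_0\sqcup\delta_1$ to $1+1$, and each of
$\delta_0$ and $\delta_1$ to~$1$.

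\section{Conclusions and Related Work}

We have obtained the coalgebraic weak transition construction from one
induction along the quotient map. The property of $\oplus$ that makes it work
is naturality (Theorem~\ref{thm:red}). For the join on a non-idempotent
semiring, naturality fails, and no change of the transition type can in general
make up for this (Proposition~\ref{prop:join}).

\smallskip\noindent\textbf{Related work.}
The closest work is that of Goncharov and Pattinson~\cite{GP14}, to whom the
framework and the algebraic case of the theorem are due. For algebraic
$\oplus$, Lemma~\ref{lem:onto} is an instance of their Lemma~13, and our
induction step is the calculation in its proof. Comparing two Kleene chains
term by term is the standard argument for the uniformity
principle~\cite{Gunter92}, which they invoke. Our contribution to the proof is
the observation that surjections and naturality suffice.

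Brengos~\cite{Brengos15} studies weak bisimulation by saturating coalgebras
whose type is an order-enriched monad. Brengos, Miculan and
Peressotti~\cite{BMP15} work in categories enriched over $\omega$-cpos with
binary joins. They obtain saturation from left distributivity of composition
over joins, which corresponds to algebraicity of $\sqcup$, as noted
in~\cite{BrengosPeressotti17}. Miculan and Peressotti~\cite{MP13} treat weak
bisimulation for systems weighted over semirings. Sokolova, de Vink and
Woracek~\cite{SVW09} relate the probabilistic weak bisimulation of Baier and
Hermanns~\cite{BaierHermanns97} to strong bisimulation of a transformed system.
Proposition~\ref{prop:join} does not bear on their result, as our example is
not probabilistic and does not use the weak pattern.

\smallskip\noindent\textbf{Future work.}
We leave open for which non-idempotent semirings the reduction to a
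continuation monad holds when $B$ is the weak pattern.

\begin{thebibliography}{99}

\bibitem{AczelMendler89}
P.~Aczel and N.~Mendler. A final coalgebra theorem. In \emph{Category Theory
and Computer Science}, LNCS 389, pages 357--365. Springer, 1989.

\bibitem{BaierHermanns97}
C.~Baier and H.~Hermanns. Weak bisimulation for fully probabilistic processes.
In \emph{CAV 1997}, LNCS 1254, pages 119--130. Springer, 1997.

\bibitem{Brengos15}
T.~Brengos. Weak bisimulation for coalgebras over order enriched monads.
\emph{Log. Methods Comput. Sci.}, 11(2:14):1--44, 2015.

\bibitem{BMP15}
T.~Brengos, M.~Miculan, and M.~Peressotti. Behavioural equivalences for
coalgebras with unobservable moves. \emph{J. Log. Algebr. Methods Program.},
84(6):826--852, 2015. arXiv:1411.0090.

\bibitem{BrengosPeressotti17}
T.~Brengos and M.~Peressotti. Behavioural equivalences for timed systems.
arXiv:1711.10233, 2017.

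\bibitem{GP14}
S.~Goncharov and D.~Pattinson. Coalgebraic weak bisimulation from recursive
equations over monads. In \emph{ICALP 2014}, LNCS 8573, pages 196--207.
Springer, 2014. arXiv:1404.1215.

\bibitem{Gunter92}
C.~A. Gunter. \emph{Semantics of Programming Languages: Structures and
Techniques}. MIT Press, 1992.

\bibitem{MP13}
M.~Miculan and M.~Peressotti. Weak bisimulations for labelled transition
systems weighted over semirings. arXiv:1310.4106, 2013.

\bibitem{Milner89}
R.~Milner. \emph{Communication and Concurrency}. Prentice Hall, 1989.

\bibitem{PlotkinPower03}
G.~Plotkin and J.~Power. Algebraic operations and generic effects. \emph{Appl.
Categ. Structures}, 11(1):69--94, 2003.

\bibitem{Rutten00}
J.~Rutten. Universal coalgebra: a theory of systems. \emph{Theoret. Comput.
Sci.}, 249(1):3--80, 2000.

\bibitem{SVW09}
A.~Sokolova, E.~de Vink, and H.~Woracek. Coalgebraic weak bisimulation for
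action-type systems. \emph{Sci. Ann. Comput. Sci.}, 19:93--144, 2009.

\bibitem{Staton11}
S.~Staton. Relating coalgebraic notions of bisimulation. \emph{Log. Methods
Comput. Sci.}, 7(1), 2011.

\bibitem{Winskel93}
G.~Winskel. \emph{The Formal Semantics of Programming Languages}. MIT Press,
1993.

\end{thebibliography}

\appendix
\section{Appendix: Proof Details}

The first three proofs establish the main theorem. The other two play no part
in it.

\subsection*{Proof of Lemma~\ref{lem:ker}}
If $E\subseteq\Ke(F\pi\circ g)$, then $F\pi\circ g=k\circ\pi$ for some $k$, so
$\pi$ is a morphism with kernel $E$. Conversely, let $\phi\colon(X,g)\to(Z,k)$
be a morphism with kernel $E$. We may assume $X\neq\emptyset$ and choose
$r\colon Z\to X/E$ with $r\phi=\pi$. Then $F\pi\circ g=Fr\circ F\phi\circ
g=Fr\circ k\circ\phi$ is constant on $E$-classes. \qed

\subsection*{Proof of Lemma~\ref{lem:onto}}
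Choose $\sigma$ with $\pi\sigma=\id$. By monotonicity, $T\pi(\bot)\sqsubseteq
T\pi(T\sigma(\bot))=\bot$. Together with~\eqref{eq:monad}, this gives
$T\pi(s_\id(x,b))=s_\pi(x,b)$. It also gives the case $n=0$ of
\[
T\pi\bigl(w^n_\id(x)(b)\bigr)=w^n_\pi(x)(b)\qquad\text{for all }x\in X,\ b\in B.
\]
If this holds for $n$, then naturality of $\oplus$ and~\eqref{eq:monad} yield
\begin{align*}
T\pi\bigl(w^{n+1}_\id(x)(b)\bigr)
&=s_\pi(x,b)\oplus\letTerm{\brks{y,a}\gets f(x)}{T\pi\bigl(w^n_\id(y)(b/a)\bigr)}\\
&=w^{n+1}_\pi(x)(b).
\end{align*}
As $T\pi$ is continuous, the claim follows by taking the join over $n$. \qed

\subsection*{Proof of Theorem~\ref{thm:red}}
By Lemma~\ref{lem:onto}, the condition $E\subseteq\Ke f^B_\pi$ of
Definition~\ref{def:bis} reads $E\subseteq\Ke(T^B\pi\circ f^B_\id)$. This is
the condition of Lemma~\ref{lem:ker} for the coalgebra $(X,f^B_\id)$. \qed

\subsection*{Proof of Proposition~\ref{prop:join}}
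(i) We have $r,r'\leq r+r'$ because $0$ is least, and $r,r'\leq t$ implies
$r+r'\leq t+t=t$. So $\sqcup$ is $+$, which is preserved by
$T_Ru(p)(y)=\sum_{u(x)=y}p(x)$.

\smallskip\noindent
(ii) Let $A=\{a\}$, $b=\{\epsilon,a\}$ and $B=\{b,\{\epsilon\},\emptyset\}$.
Let $X=\{x,y,z\}$ have the transitions $x\to x$, $x\to z$ and $y\to z$, each of
weight~$1$. For any $h\colon X\to Y$ and $v\in X$, the approximants give
$f^B_h(v)(\emptyset)=0$ and $f^B_h(v)(\{\epsilon\})=\delta_{h(v)}$. These
values depend only on $h(v)$, so only the values at $b$ matter. Since
$b/a=\{\epsilon\}$, they are
\begin{align*}
f^B_h(x)(b)&=\delta_{h(x)}\sqcup(\delta_{h(x)}+\delta_{h(z)})
            =\delta_{h(x)}+\delta_{h(z)},\\
f^B_h(y)(b)&=\delta_{h(y)}\sqcup\delta_{h(z)},\\
f^B_h(z)(b)&=\delta_{h(z)}.
\end{align*}
The first two agree if $h(x)=h(y)\neq h(z)$, and the last two agree if
$h(y)=h(z)$. Hence the equivalence $E_1$ with classes $\{x,y\},\{z\}$ and the
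equivalence $E_2$ with classes $\{x\},\{y,z\}$ are $B$-bisimulations. The
equivalence $E=X\times X$ that they generate is not, because $x$ and $z$ then
receive the weights $1+1$ and~$1$.

Now suppose that $E_1$ and $E_2$ are kernel bisimulations on an $F$-coalgebra
$(X,g)$. The projection $\pi$ of $E$ factors through the projection $\pi_i$ of
$E_i$, so Lemma~\ref{lem:ker} gives $E_i\subseteq\Ke(F\pi_i\circ
g)\subseteq\Ke(F\pi\circ g)$ for $i=1,2$. The last relation is an equivalence
and therefore contains $E$. So $E$ is a kernel bisimulation on $(X,g)$,
although it is not a $B$-bisimulation. \qed

\subsection*{Preservation of $\bot$ by Arbitrary Maps
(Remark~\ref{rem:compare})}
Let $k\colon Y\to TZ$ and $p=k^\dagger(\bot)$. Define $g_n\colon\Nat\to TZ$ by
$g_n(i)=p$ for $i<n$ and $g_n(i)=\bot$ for $i\geq n$. Then
$g_n^\dagger(\bot)\sqsubseteq g_n^\dagger(\eta(n))=\bot$. By continuity,
$g^\dagger(\bot)=\bot$ for the join $g$ of this chain, which is constantly $p$.
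We have $g=k^\dagger c$, where $c\colon\Nat\to TY$ is constantly $\bot$. Hence
$p\sqsubseteq k^\dagger(c^\dagger(\bot))=g^\dagger(\bot)=\bot$. For $k=\eta u$
this is $Tu(\bot)=\bot$. \qed

\end{document}
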